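\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[citecolor=blue,linkcolor=black,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\setR}{\mathbb{R}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Dissipation rate for Sobolev velocity fields]{A short proof of the logarithmic bound on the dissipation rate for Sobolev velocity fields}
\author{Claude}
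\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short Eulerian proof of the estimate of Bru\`e and Nguyen on the energy dissipated by a passive scalar in an incompressible $W^{1,p}$ flow. The proof consists in differentiating one quantity, the $H^{-1}$ norm of the scalar at a length scale that shrinks exponentially in time. It uses no stochastic flow, maximal function, Littlewood--Paley theory or interpolation inequality. It works for every $p>1$, with a constant independent of the dimension, and it also gives a rate for the vanishing viscosity limit.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and main result}

We work on $\TT^d=\setR^d/\setZ^d$, $d\ge2$, and on a time interval $[0,T]$. A bounded scalar $u_0$, stirred by a divergence free field $b\in L^1([0,T],W^{1,p}(\TT^d,\setR^d))$ and diffusing with coefficient $\nu>0$, evolves according to
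\begin{equation}\label{CE}\tag{$E_\nu$}
\begin{dcases}
\partial_tu^\nu+b\cdot\nabla u^\nu=\nu\Delta u^\nu&\text{on }\TT^d\times(0,T],\\
u^\nu(0,\cdot)=u_0.
\end{dcases}
\end{equation}
The transport equation $(E_0)$ is the case $\nu=0$, and $u^0$ denotes its bounded, weakly-star continuous solution \cite{DL}. Subscripts indicate time, and $|\nabla b|$ is the Euclidean norm of the matrix $\nabla b$.

For $\nu>0$ we consider the usual solution
\[
u^\nu\in L^\infty([0,T]\times\TT^d)\cap C([0,T],L^2(\TT^d))\cap L^2([0,T],W^{1,2}(\TT^d)).
\]
Besides the equation, we only use the energy inequality and the maximum principle,
\begin{equation}\label{eq:basic}
2\nu\int_0^t\norm{\nabla u_s^\nu}_{L^2}^2\di s\le\norm{u_0}_{L^2}^2-\norm{u^\nu_t}_{L^2}^2,
\qquad
\norm{u_t^\nu}_{L^\infty}\le\norm{u_0}_{L^\infty}.
\end{equation}
When $b\in L^\infty_tW^{1,p}_x$ with $p\ge2$, they follow by testing \eqref{CE} with $u^\nu$ and with $(\pm u^\nu-\norm{u_0}_{L^\infty})_+$. They are standard for every $p\ge1$ \cite{LBL,BCC}, and also for $\nu=0$ \cite{DL}.

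\subsection*{The dissipation rate for Sobolev fields}
For a Lipschitz field and $u_0\in W^{1,2}$, the energy lost by time $t$ is $O(\nu)$. For fields in $L^1_tC^\alpha_x$, $\alpha<1$, it need not tend to zero with $\nu$ \cite{DEIJ}. Bru\`e and Nguyen \cite{BN} showed that for $W^{1,p}$ fields it decays at least like a power of $1/\log(1/\nu)$. The following statement, in the range $p>2$ and with $C=C(p,d)$, is their main theorem.

\begin{theorem}\label{th:main}
Let $1<p<\infty$, let $b\in L^\infty([0,T],W^{1,p}(\TT^d,\setR^d))$ be divergence free, and let $u_0\in W^{1,2}(\TT^d)\cap L^\infty$. For all $\nu>0$ and $t\in(0,T]$, the solution to \eqref{CE} satisfies
\begin{equation}\label{eq:main}
\nu\int_0^t\norm{\nabla u_s^\nu}_{L^2}^2\di s
\le C\bigl(\norm{u_0}_{W^{1,2}}^2+\norm{u_0}_{L^\infty}^2\bigr)
\left[\nu t+\frac{t^p\norm{\nabla b}_{L^\infty_tL^p_x}^p+1}{\log\left(\frac1{\nu t}+2\right)^{p-1}}\right],
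\end{equation}
with $C=C(p)$. Consequently
\begin{equation}\label{eq:rate}
\nu\int_0^t\norm{\nabla u_s^\nu}_{L^2}^2\di s\le C'\log(1/\nu)^{1-p}\qquad\text{for }\nu\in(0,1/5),
\end{equation}
where $C'$ depends only on $p$, $t$ and the norms of $u_0$ and $\nabla b$ in \eqref{eq:main}.
\end{theorem}

The proof in \cite{BN} first applies the maximal function method of Crippa and De Lellis \cite{CDL} to the stochastic flow, in order to propagate a derivative of logarithmic order. It then interpolates this regularity with a bound on $\Delta u^\nu$ that comes from the Gagliardo--Nirenberg inequality.

Several other approaches are now available. Meyer and Seis \cite{MS} use Littlewood--Paley theory and obtain \eqref{eq:rate} with $p-1$ replaced by any exponent smaller than $p$. This rate is better than the one of \cite{BN}, and we do not recover it. Related bounds come from optimal transport \cite{Seis}, from stability of stochastic flows \cite{BCC}, and from Christ--Journ\'e singular integrals \cite{HS}. For $(E_0)$, logarithmic regularity has recently been derived from the heat flow and its square function \cite{BCDJ}, and from weighted Littlewood--Paley energies \cite{DPF}. These arguments rely on the $L^p$ theory of maximal functions, square functions or singular integrals. The purpose of this note is to show that Theorem~\ref{th:main} needs none of it.

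\subsubsection*{Idea of the proof of Theorem~\ref{th:main}}
Write $u=u^\nu$ and let $v$ solve $v-\ell^2\Delta v=u$. The quantity $\int uv$ measures the energy of $u$ at scales larger than $\ell$. One integration by parts shows that advection changes it at the rate
\[
2\ell^2\int\nabla v\cdot(\nabla b)\nabla v\di x.
\]
If $\ell$ decreases like $e^{-\lambda t}$, the derivative gains the term $2\lambda\ell^2\int|\nabla v|^2\di x$. This term absorbs the previous one pointwise wherever $|\nabla b|\le\lambda$. Elsewhere we use $\ell|\nabla v|\le\norm{u}_{L^\infty}$, and lose only a multiple of
\[
\int(|\nabla b|-\lambda)_+\di x\le\lambda^{1-p}\norm{\nabla b}_{L^p}^p.
\]
Diffusion has little effect on $\int uv$ as long as $\ell^2\gg\nu t$. We can therefore take $\lambda t$ of order $\log\frac1{\nu t}$, and this gives \eqref{eq:main}.

The ingredients have precedents. The formula for the advection term is the inhomogeneous version of the identity for the $\dot H^{-1}$ mixing norm used by Lin, Thiffeault and Doering \cite{LTD}. It is also a resolvent analogue of the heat semigroup commutator formula of Ambrosio and Trevisan \cite{AT}, on which \cite{BCDJ} is based. These are the closest earlier computations. The map $u\mapsto v$ is Germano's differential filter \cite{Germano}. Time dependent scales are familiar from Fourier splitting \cite{Schonbek}, and are used for transport equations in \cite{Huysmans}. The step that we have not seen elsewhere is the pointwise absorption of the advection term by the motion of the scale.

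\subsubsection*{Application}
The same computation controls the distance between $u^\nu$ and $u^0$.

\begin{theorem}\label{th:vv}
Under the assumptions of Theorem~\ref{th:main}, the quantity $\sup_{s\in[0,t]}\norm{u^\nu_s-u^0_s}_{L^2}^2$ is also bounded by the right hand side of \eqref{eq:main}.
\end{theorem}

For fixed $t$ the rate is $\log(1/\nu)^{1-p}$, while \cite{BN} gives $\log(1/\nu)^{2-p}$. Here too the best exponent is not reached, see \cite{MS}.

\subsection*{Organization of the paper}
Section~\ref{sec:loss} contains the estimate on the loss of energy (Proposition~\ref{prop:loss}). In Section~\ref{sec:log} we choose its two parameters and deduce Theorems~\ref{th:main} and~\ref{th:vv}.

\section{Estimate on the loss of energy}\label{sec:loss}

We allow a source term of the form $\nu\Delta f$, so that one statement covers both theorems. For Theorem~\ref{th:main} the reader may take $w=f=u^\nu$.

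\begin{proposition}\label{prop:loss}
Let $b\in L^1([0,T],W^{1,1}(\TT^d,\setR^d))$ be divergence free. Let $w$ and $f$ be functions on $[0,T]\times\TT^d$ with $|w|,|f|\le M$ and
\begin{equation}\label{eq:w}
\partial_tw+\dive(bw)=\nu\Delta f
\end{equation}
in the sense of distributions. Assume that $t\mapsto w_t$ is weakly-star continuous and that $w_0\in W^{1,2}(\TT^d)$. Then, for all $\ell_0,\lambda>0$ and $t\in[0,T]$,
\begin{equation}\label{eq:loss}
\norm{w_0}_{L^2}^2-\norm{w_t}_{L^2}^2
\le\ell_0^2\norm{\nabla w_0}_{L^2}^2
+4M^2\,\frac{\nu t\,e^{2\lambda t}}{\ell_0^2}
+2M^2\int_0^t\!\int_{\TT^d}(|\nabla b_s|-\lambda)_+\di x\di s.
\end{equation}
\end{proposition}

\subsection{The resolvent of the Laplacian}
We write $\hat w(k)=\int_{\TT^d}w(x)e^{-2\pi ik\cdot x}\di x$. We denote by $P_r$ the heat semigroup, that is, the convolution of periodic functions with $G_r(x)=(4\pi r)^{-d/2}e^{-|x|^2/4r}$.

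\begin{lemma}\label{lem:res}
Let $w:\TT^d\to[-M,M]$ be measurable, let $\ell>0$, and let $v\in W^{2,2}(\TT^d)$ solve $v-\ell^2\Delta v=w$. Then
\begin{equation}\label{eq:bounds}
\ell|\nabla v|\le M,\qquad\ell^2|\Delta v|\le2M,
\end{equation}
and every divergence free $b\in W^{1,1}(\TT^d,\setR^d)$ satisfies
\begin{equation}\label{eq:flux}
\int_{\TT^d}w\,b\cdot\nabla v\di x=\ell^2\int_{\TT^d}\nabla v\cdot(\nabla b)\nabla v\di x.
\end{equation}
\end{lemma}

\begin{proof}
Comparing Fourier coefficients gives $v=\int_0^\infty e^{-\tau}P_{\ell^2\tau}w\di\tau$. Hence $|v|\le M$ and $\ell^2|\Delta v|=|v-w|\le2M$. For any unit vector $\xi$ we have $\norm{\xi\cdot\nabla G_r}_{L^1(\setR^d)}=(\pi r)^{-1/2}$, so
\[
|\xi\cdot\nabla v|\le M\int_0^\infty\frac{e^{-\tau}}{\ell\sqrt{\pi\tau}}\di\tau=\frac M\ell.
\]
This proves \eqref{eq:bounds}. If $b$ is smooth, we substitute $w=v-\ell^2\Delta v$ and integrate by parts:
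\begin{align*}
\int w\,b\cdot\nabla v\di x
&=\int v\,b\cdot\nabla v\di x+\ell^2\int\nabla v\cdot\nabla(b\cdot\nabla v)\di x\\
&=\frac12\int b\cdot\nabla\bigl(v^2+\ell^2|\nabla v|^2\bigr)\di x+\ell^2\int\nabla v\cdot(\nabla b)\nabla v\di x.
\end{align*}
The first integral in the last line vanishes because $\dive b=0$. Since $w$ and $\nabla v$ are bounded, \eqref{eq:flux} extends to $b\in W^{1,1}$ by mollifying $b$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:loss}}
Set $\ell_s:=\ell_0e^{-\lambda s}$, let $v_s$ solve $v_s-\ell_s^2\Delta v_s=w_s$, and define
\[
Q(s):=\int_{\TT^d}w_sv_s\di x=\sum_{k\in\setZ^d}\frac{|\hat w_s(k)|^2}{1+a_s(k)},
\qquad a_s(k):=4\pi^2\ell_s^2|k|^2.
\]
Since $1-a\le(1+a)^{-1}\le1$ for $a\ge0$, we have
\begin{equation}\label{eq:ends}
Q(0)\ge\norm{w_0}_{L^2}^2-\ell_0^2\norm{\nabla w_0}_{L^2}^2,
\qquad Q(t)\le\norm{w_t}_{L^2}^2.
\end{equation}
We differentiate the series, using \eqref{eq:w} for the numerators and $\partial_s(1+a_s)^{-1}=2\lambda a_s(1+a_s)^{-2}$ for the weights. The result is
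\begin{equation}\label{eq:Q}
Q(t)-Q(0)=2\int_0^t\!\int_{\TT^d}\Bigl(w\,b\cdot\nabla v+\lambda\ell^2\,\nabla v\cdot\nabla v+\nu f\Delta v\Bigr)\di x\di s.
\end{equation}
To justify this, first multiply the $k$-th term of the series by $e^{-4\pi^2\eps|k|^2}$. By \eqref{eq:w}, each $\hat w_s(k)$ is absolutely continuous in $s$, with derivative at most $4\pi^2M|k|^2(\norm{b_s}_{L^1}+\nu)$ in modulus. The damped series can thus be differentiated term by term, which gives \eqref{eq:Q} with $P_\eps v$ in place of the last $v$ in each of the three products. As $\eps\to0$, the functions $\nabla P_\eps v_s$ and $\Delta P_\eps v_s$ obey the bounds \eqref{eq:bounds} and converge weakly-star to $\nabla v_s$ and $\Delta v_s$. Dominated convergence in $s$ then yields \eqref{eq:Q}.

By \eqref{eq:flux}, the first term in \eqref{eq:Q} can be replaced by $\ell^2\nabla v\cdot(\nabla b)\nabla v$. By \eqref{eq:bounds} we have, almost everywhere in $[0,t]\times\TT^d$,
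\[
\ell^2\,\nabla v\cdot(\nabla b)\nabla v+\lambda\ell^2|\nabla v|^2
\ge-(|\nabla b|-\lambda)\,\ell^2|\nabla v|^2
\ge-M^2(|\nabla b|-\lambda)_+
\]
and
\[
\nu f\Delta v\ge-2M^2\nu\,\ell_t^{-2}=-2M^2\nu\,e^{2\lambda t}\ell_0^{-2}.
\]
Inserting these two bounds in \eqref{eq:Q} and using \eqref{eq:ends}, we obtain \eqref{eq:loss}.\qed

\section{The logarithmic bound and its consequences}\label{sec:log}

\subsection{Proof of Theorem~\ref{th:main}: choice of the parameters}\label{subsec:main}
Apply Proposition~\ref{prop:loss} with $w=f=u^\nu$, $M=\norm{u_0}_{L^\infty}$ and
\[
\ell_0^2:=e^{-L/3},\qquad\lambda:=\frac L{6t},\qquad\text{where}\quad L:=\log\left(\frac1{\nu t}+2\right).
\]
Since $\nu t\,e^L=1+2\nu t$, we have
\[
\frac{\nu t\,e^{2\lambda t}}{\ell_0^2}=\nu t\,e^{2L/3}=(1+2\nu t)e^{-L/3}\le e^{-L/3}+2\nu t.
\]
The right hand side of \eqref{eq:loss} is therefore at most
\begin{equation}\label{eq:explicit}
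\bigl(\norm{\nabla u_0}_{L^2}^2+4M^2\bigr)e^{-L/3}+8M^2\nu t
+2M^2\int_0^t\!\int_{\TT^d}\Bigl(|\nabla b_s|-\frac L{6t}\Bigr)_+\di x\di s.
\end{equation}
Now $e^{-L/3}\le C(p)L^{1-p}$. Moreover $(a-\lambda)_+\le\lambda^{1-p}a^p$ for $a\ge0$, so the double integral is at most $6^{p-1}t^p\norm{\nabla b}_{L^\infty_tL^p_x}^pL^{1-p}$. Thus \eqref{eq:explicit} is bounded by the right hand side of \eqref{eq:main}, and \eqref{eq:main} follows from the energy inequality in \eqref{eq:basic}.

Finally, $1/\nu\le(1+t)e^L$ and $L\ge\log2$ give $\log(1/\nu)\le(1+\log_2(1+t))L$. Together with $\nu\le C(p)\log(1/\nu)^{1-p}$ for $\nu<1$, this turns \eqref{eq:main} into \eqref{eq:rate}.\qed

\begin{remark}
The bound \eqref{eq:explicit} only requires $b\in L^1_tW^{1,1}_x$, and it tends to zero with $\nu$ by dominated convergence. So it also quantifies the absence of anomalous dissipation when $p=1$, in terms of the tail of $|\nabla b|$. Note also that only the symmetric part of $\nabla b$ enters \eqref{eq:flux}, so it may replace $\nabla b$ in all the estimates.
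\end{remark}

\subsection{Proof of Theorem~\ref{th:vv}: the vanishing viscosity limit}
The functions $w:=\frac12(u^\nu+u^0)$ and $f:=\frac12u^\nu$ satisfy the assumptions of Proposition~\ref{prop:loss}, with $w_0=u_0$ and $M=\norm{u_0}_{L^\infty}$. By the parallelogram law and \eqref{eq:basic},
\[
\norm{u^\nu_s-u^0_s}_{L^2}^2
=2\norm{u_s^\nu}_{L^2}^2+2\norm{u_s^0}_{L^2}^2-4\norm{w_s}_{L^2}^2
\le4\bigl(\norm{w_0}_{L^2}^2-\norm{w_s}_{L^2}^2\bigr).
\]
For fixed $\ell_0$ and $\lambda$, the right hand side of \eqref{eq:loss} increases with time. With the parameters of Section~\ref{subsec:main}, the last expression is therefore at most four times \eqref{eq:explicit} for every $s\le t$. We have already bounded \eqref{eq:explicit} by the right hand side of \eqref{eq:main}.\qed

\end{document}
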